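\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Quasi-geostrophic equations]{Dissipative quasi-geostrophic
equations with critical Sobolev data: short proofs of smoothing and
global well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Dong's optimal smoothing theorem for the
critical and super-critical quasi-geostrophic equations with arbitrary
data in $H^{2-\gamma}$. It consists of one energy estimate with a
polynomial Fourier weight, and needs neither a dyadic decomposition nor
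an induction. We also reprove the main application, global
well-posedness and exponential decay for the critical equation with
periodic $H^1$ data, without quoting any global regularity theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega$ be $\bR^2$ or $\bT^2=\bR^2/\bZ^2$. This paper concerns the
dissipative quasi-geostrophic equation
\begin{equation}\label{qg}
\left\{\begin{array}{ll}
\theta_t+u\cdot\nabla\theta+\Lambda^\gamma\theta=0\quad
 &\text{in }(0,\infty)\times\Omega,\\
\theta(0,x)=\theta_0(x)&x\in\Omega,
\end{array}\right.
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$, and the divergence free velocity is
$$
u=\cR^\perp\theta=(-\cR_2\theta,\cR_1\theta),\qquad
\cR=\nabla\Lambda^{-1}.
$$
We treat the critical case $\gamma=1$ and the super-critical case
$0<\gamma<1$. The scaling invariant Sobolev space is $\dot H^{2-\gamma}$.

Local well-posedness for large data in $H^{2-\gamma}$ is due to Miura
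\cite{miura} and Ju \cite{ju07}. Dong \cite{dong} proved that these
solutions gain derivatives of every order at the same rate as solutions
of the linear equation. His proof starts from Miura's gain of fewer than
$\gamma$ derivatives and adds $\gamma/6$ derivatives at a time. Each step
uses a Duhamel inequality for the Littlewood--Paley blocks and a
commutator estimate proved by paraproducts.

Later proofs pass through Gevrey regularity, using the exponential
weights of Foias and Temam \cite{FT}. See Biswas \cite{biswas}, Biswas,
Martinez and Silva \cite{BMS}, and Li \cite{li}, who reached the optimal
Gevrey class for $\gamma<1$ by a direct Fourier argument. Related
equations and more general multipliers are treated in \cite{JKM,KM}.
Gevrey regularity is a stronger conclusion than Dong's, and we do not
recover it. The proofs in \cite{biswas,BMS,li} all decompose the
nonlinear term dyadically.

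For $\gamma=1$, global regularity was proved by Kiselev, Nazarov and
Volberg \cite{KNV} and by Caffarelli and Vasseur \cite{CaV}. Combining
his theorem with \cite{KNV,CC,CCW}, Dong obtained global well-posedness,
eventual analyticity and exponential decay for periodic $H^1$ data.
Among the later proofs of global regularity are those of Constantin and
Vicol \cite{CV}, Constantin, Tarfulea and Vicol \cite{CTV}, and the
recent short proof of Caselli \cite{caselli}. The last two propagate a
H\"older norm and then bound the gradient in a second step, using lower
bounds for the quadratic expression $2f\Lambda f-\Lambda(f^2)$ each time.

We now describe our proof of the smoothing theorem. We keep the
Foias--Temam idea of a time dependent weight, but take the weight to be
$$
|\xi|^{2-\gamma}\big(1+t|\xi|^\gamma/n\big)^{n/2}.
$$
Its growth in time costs at most half of the dissipation. Unlike an
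exponential weight, it is doubling in $|\xi|$, uniformly in $t$. For this
reason its commutator with $u\cdot\nabla$ can be estimated by the mean
value theorem and the Sobolev inequality alone. The resulting
differential inequality is {\em linear} in the weighted energy, and its
coefficient $\|\theta\|^2_{\dot H^{2-\gamma/2}}$ is integrable by the
definition of a solution. One application of Gronwall's inequality then
gives any prescribed number of derivatives on the whole interval of
existence. The commutator estimate is of Kato--Ponce type \cite{KP}. For
pure powers of $|\xi|$ such estimates are classical, and Ju \cite{ju04}
applied them to \eqref{qg}.

For the global theorem we could quote \cite{KNV}, as Dong does. Instead
we prove the gradient bound in a single step, by showing that the
modulus of continuity $\epsilon\log(1+r/\ell)$ is preserved. The first
contact argument is that of \cite{KNV}. Absorbing the small scales of the
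velocity into the dissipation goes back to \cite{kiselev,DKSV,CV}, and
the Poisson extension is used for this purpose in \cite{caselli}. Our
simplification is that, at a maximum point of $f$, the number $\Lambda f$
bounds the gradient of the Poisson extension on the whole vertical line,
so no quadratic expression is needed. The resulting bound is singly
exponential in the $L^\infty$ norm; a bound of this kind is due to Choi
\cite{choi}. The final step, which gives analyticity, is the argument of
Constantin, C\'ordoba and Wu \cite{CCW}.

The theorems are stated in Section \ref{main}. Section \ref{prelim} fixes
the notation and states the commutator estimate, which is proved in
Section \ref{comm}. The smoothing theorem is derived from it at the
beginning of Section \ref{smooth1}. The rest of that section and Sections
\ref{smooth2} and \ref{global} treat the other three theorems. The
appendix derives local well-posedness from the same estimate, so that no
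result on \eqref{qg} is used without proof.

\section{Main theorems}\label{main}

Throughout, $\gamma\in(0,1]$, and data and solutions on $\bT^2$ have zero
mean. A {\em solution on $[0,T]$} is a real-valued function
\begin{equation}\label{class}
\theta\in C([0,T];H^{2-\gamma})\cap L^2(0,T;H^{2-\gamma/2})
\end{equation}
that satisfies \eqref{qg} in the sense of distributions.

\begin{proposition}[\cite{miura,ju07}]\label{local}
For each $\theta_0\in H^{2-\gamma}$ there is a solution on $[0,T]$ for
some $T>0$. On any interval $[0,T]$ there is at most one solution.
\end{proposition}

The following four theorems are those of \cite{dong}. The first is the
main one.

\begin{theorem}\label{thm1}
Every solution on $[0,T]$ satisfies
\begin{align}
\sup_{0<t<T}t^{\beta/\gamma}\|\theta(t)\|_{\dot H^{2-\gamma+\beta}}
 &<\infty\quad\text{for all }\beta\ge0,\label{sup}\\
\lim_{t\to0}t^{\beta/\gamma}\|\theta(t)\|_{\dot H^{2-\gamma+\beta}}
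 &=0\quad\text{for all }\beta>0.\label{lim}
\end{align}
\end{theorem}

\begin{theorem}\label{thm2}
There is $\epsilon_0>0$ with the following property. If
$\theta_0\in H^{2-\gamma}$ and
$\|\theta_0\|_{\dot H^{2-\gamma}}<\epsilon_0$, then the solution is
global, and
\begin{gather}
\theta\in C_b([0,\infty);H^{2-\gamma})\cap
 L^2(0,\infty;\dot H^{2-\gamma/2}),\label{gclass}\\
\sup_{t>0}t^{\beta/\gamma}\|\theta(t)\|_{\dot H^{2-\gamma+\beta}}<\infty
 \quad\text{for all }\beta\ge0.\label{gsup}
\end{gather}
\end{theorem}

\begin{remark}
In \cite{dong} the last space in \eqref{gclass} is written without the
dot. This makes no difference on $\bT^2$ or on bounded time intervals,
but on $(0,\infty)\times\bR^2$ the dot is necessary. Indeed, the
nonlinear term vanishes for radial functions, and the data
$\hat\theta_0=c|\xi|^{\gamma/2-1}1_{|\xi|<1}$ give
$\int_0^\infty\|\theta\|_{L^2}^2\,dt=\infty$ for every $c>0$.
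\end{remark}

\begin{theorem}\label{thm3}
Let $\beta_1\ge0$ and $\beta_2\in[0,\gamma/2]$. Every solution on $[0,T]$
satisfies
$$
\big\|t^{\beta_1/\gamma}\|\theta(t)\|_{\dot H^{2-\gamma+\beta_1+\beta_2}}
\big\|_{L_t^{\gamma/\beta_2}(0,T)}<\infty.
$$
For the data in Theorem \ref{thm2} this holds with $T=\infty$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $\gamma=1$ and $\theta_0\in H^1(\bT^2)$. Then \eqref{qg} has a unique
global solution. It is smooth for $t>0$ and belongs to
$$
C_b([0,\infty);H^1)\cap L^2(0,\infty;H^{3/2}).
$$
There is $T_0>0$ such that $\theta(t)$ is analytic in $x$ for $t\ge T_0$,
and
\begin{equation}\label{decay}
\sup_{t>0}e^{t/4}t^\beta\|\theta(t)\|_{H^{1+\beta}}<\infty
\quad\text{for all }\beta\ge0.
\end{equation}
\end{theorem}

\section{Notation and some preliminary estimates}\label{prelim}

We set $\sigma=2-\gamma$ and $\|f\|_{\dot H^s}=\|\Lambda^sf\|_{L^2}$, and
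write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$. The
Fourier multiplier with symbol $m(|\xi|)$ is denoted by $m(\Lambda)$. On
$\bT^2$, integrals in frequency are sums over $2\pi\bZ^2$, and the norms
of $H^s$ and $\dot H^s$ are equivalent for functions of zero mean. We use
the Sobolev inequality (for functions of zero mean if $\Omega=\bT^2$)
\begin{equation}\label{sobolev}
\|f\|_{L^{2/(1-s)}}\le C\|f\|_{\dot H^s},\qquad 0<s<1,
\end{equation}
and H\"older's inequality in the form
\begin{equation}\label{interp}
\|f\|_{\dot H^{s+\lambda h}}\le
\|f\|_{\dot H^s}^{1-\lambda}\|f\|_{\dot H^{s+h}}^\lambda,
\qquad 0\le\lambda\le1.
\end{equation}

For a solution on $[0,T]$ we put
$$
A(t)=\int_0^t\|\theta(s)\|_{\dot H^{2-\gamma/2}}^2\,ds,
$$
which is finite by \eqref{class}. Since $2-\gamma/2>1$, we have
$$
\|u\|_{L^\infty}\le C\|\hat\theta\|_{L^1}\le C\|\theta\|_{H^{2-\gamma/2}}.
$$
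As $\theta$ is bounded in $H^1$, the equation gives
$\theta_t\in L^2(0,T;L^2)$. Thus $\theta$ is absolutely continuous with
values in $L^2$, and testing \eqref{qg} with $\theta$ yields
\begin{equation}\label{L2}
\|\theta(t)\|_{L^2}^2+2\int_0^t\|\theta(s)\|_{\dot H^{\gamma/2}}^2\,ds
=\|\theta_0\|_{L^2}^2.
\end{equation}

The next lemma is our commutator estimate. It is proved in Section
\ref{comm}.

\begin{lemma}\label{key}
Let $m:[0,\infty)\to[0,\infty)$ be bounded and Lipschitz, and suppose
that for some $N>0$
\begin{equation}\label{doubling}
0\le rm'(r)\le Nm(r)\quad\text{for a.e. }r>0.
\end{equation}
Let $\theta\in H^{2-\gamma/2}$, $u=\cR^\perp\theta$ and
$v=m(\Lambda)\theta$. Then
$$
|\langle m(\Lambda)(u\cdot\nabla\theta),v\rangle|\le
C\|\theta\|_{\dot H^{2-\gamma/2}}\|v\|_{L^2}\|v\|_{\dot H^{\gamma/2}},
$$
where $C$ depends only on $N$ and $\gamma$.
\end{lemma}

\section{Local smoothing effect I}\label{smooth1}

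\begin{proof}[Proof of Theorem \ref{thm1}]
Fix an integer $n\ge1$ and a number $R>0$, and set
$$
w(t,r)=r^\sigma(1+tr^\gamma/n)^{n/2},\qquad m(t,r)=w(t,\min(r,R)).
$$
Logarithmic differentiation gives
$$
0\le r\partial_rm\le(n+2)m,\qquad 0\le2\partial_tm\le r^\gamma m.
$$
Both $m$ and $\partial_tm$ are bounded for $t\le T$. Hence
$v=m(t,\Lambda)\theta$ is absolutely continuous with values in $L^2$. By
Lemma \ref{key} and Young's inequality, for a.e. $t$,
\begin{align*}
\frac d{dt}\|v\|_{L^2}^2
&=2\langle(\partial_tm)(t,\Lambda)\theta,v\rangle
 -2\|v\|_{\dot H^{\gamma/2}}^2
 -2\langle m(t,\Lambda)(u\cdot\nabla\theta),v\rangle\\
&\le-\|v\|_{\dot H^{\gamma/2}}^2
 +C\|\theta\|_{\dot H^{2-\gamma/2}}\|v\|_{L^2}\|v\|_{\dot H^{\gamma/2}}\\
&\le-\tfrac12\|v\|_{\dot H^{\gamma/2}}^2+C_nA'(t)\|v\|_{L^2}^2,
\end{align*}
where $C_n$ depends only on $n$ and $\gamma$. We apply Gronwall's
inequality and let $R\to\infty$. By monotone convergence,
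\begin{equation}\label{energy}
\|w(t,\Lambda)\theta(t)\|_{L^2}^2
+\frac12\int_0^t\|w(s,\Lambda)\theta(s)\|_{\dot H^{\gamma/2}}^2\,ds
\le e^{C_nA(t)}\|\theta_0\|_{\dot H^\sigma}^2.
\end{equation}
Since $w^2\ge r^{2\sigma}+(t/n)^nr^{2\sigma+n\gamma}$, it follows that
\begin{equation}\label{gain}
(t/n)^n\|\theta(t)\|_{\dot H^{\sigma+n\gamma/2}}^2\le
e^{C_nA(t)}\|\theta_0\|_{\dot H^\sigma}^2-\|\theta(t)\|_{\dot H^\sigma}^2.
\end{equation}
By \eqref{class}, the right-hand side is bounded and tends to zero as
$t\to0$. Given $\beta\ge0$, choose $n$ so that
$\lambda=2\beta/(n\gamma)\le1$. By \eqref{interp},
\begin{equation}\label{allbeta}
t^{\beta/\gamma}\|\theta(t)\|_{\dot H^{\sigma+\beta}}\le
\|\theta(t)\|_{\dot H^\sigma}^{1-\lambda}
\big(t^{n/2}\|\theta(t)\|_{\dot H^{\sigma+n\gamma/2}}\big)^\lambda.
\end{equation}
This proves \eqref{sup} and \eqref{lim}.
\end{proof}

\begin{remark}\label{smooth}
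By \eqref{sup} and \eqref{interp}, $\theta\in C((0,T];H^k)$ for all $k$.
The equation gives the same for each time derivative of $\theta$. So
$\theta$ is smooth for $t>0$.
\end{remark}

These bounds depend on $T$ only through $A(T)$, which gives a
continuation criterion.

\begin{lemma}\label{cont}
Let $[0,T^*)$ be the maximal interval of existence of $\theta$. If $A$ is
bounded on $[0,T^*)$, then $T^*=\infty$, and \eqref{gclass} and
\eqref{gsup} hold.
\end{lemma}

\begin{proof}
The bounds \eqref{L2} and \eqref{energy}--\eqref{allbeta} are uniform on
$(0,T^*)$, so we only have to exclude $T^*<\infty$. In that case $\theta$
is bounded in $H^3$ near $T^*$, and therefore $\theta_t$ is bounded in
$H^2$. Hence $\theta(t)$ converges in $H^2$ as $t\to T^*$, and
Proposition \ref{local} extends the solution beyond $T^*$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $w\ge r^\sigma$, \eqref{energy} with $n=1$ gives
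$A(t)\le2\epsilon_0^2e^{C_1A(t)}$. Choose $\epsilon_0$ so that
$2\epsilon_0^2e^{C_1}<1$. Then $A$ never takes the value $1$. It is
continuous and $A(0)=0$, so $A<1$ on $[0,T^*)$ and Lemma \ref{cont}
applies.
\end{proof}

\section{Local smoothing effect II}\label{smooth2}

Integrability in time comes from the second term in \eqref{energy}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $g(t)=t^{\beta_1/\gamma}\Lambda^{\sigma+\beta_1}\theta(t)$, and take
$n>2\beta_1/\gamma$. Then
$t^{\beta_1/\gamma}r^{\sigma+\beta_1}\le n^{\beta_1/\gamma}w(t,r)$, so
\eqref{energy} gives
$$
g\in L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^{\gamma/2}).
$$
This settles the case $\beta_2=0$. If $\beta_2>0$, then by \eqref{interp}
$$
\|g\|_{\dot H^{\beta_2}}^{\gamma/\beta_2}\le
\|g\|_{L^2}^{\gamma/\beta_2-2}\|g\|_{\dot H^{\gamma/2}}^2\in L^1(0,T).
$$
When $A$ is bounded on $[0,\infty)$, the same proof works with
$T=\infty$.
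\end{proof}

\section{Global well-posedness when $\gamma=1$}\label{global}

In this section $\gamma=1$ and $\Omega=\bT^2$, and we regard functions on
$\bT^2$ as periodic functions on $\bR^2$. For a unit vector $\nu$ and
$r\ge0$, let
$$
D_{\nu,r}g(x)=\int_0^1\partial_\nu g(x+sr\nu)\,ds.
$$
This equals $(g(x+r\nu)-g(x))/r$ if $r>0$, and $\partial_\nu g(x)$ if
$r=0$.

\begin{lemma}\label{poisson}
Let $\omega$ be concave and increasing, with $\omega(0)=0$. Let $g$ be
smooth and periodic, with $|g(y)-g(y')|\le\omega(|y-y'|)$ for all $y,y'$.
If $f=D_{\nu,r}g$ attains its maximum at $x$, then for all $\rho>0$
$$
f(x)+|\cR f(x)|\le C_*\rho\,\Lambda f(x)
+C_*\int_\rho^\infty\frac{\omega(z)}{z^2}\,dz,
$$
where $C_*\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $F(\cdot,z)=e^{-z\Lambda}f=P(\cdot,z)*f$, where
$$
P(y,z)=\frac{z}{2\pi(|y|^2+z^2)^{3/2}}
$$
is the Poisson kernel of $\bR^2$, and write
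$\bar\nabla=(\nabla,\partial_z)$. Since $f$ has zero mean, its Fourier
series shows that
\begin{equation}\label{vertical}
(\cR f(x),-f(x))=\int_0^\infty\bar\nabla F(x,z)\,dz.
\end{equation}
We bound the integrand in two ways. For $k=1,2$ we have
$\int\bar\nabla^kP\,dy=0$ because $\int P\,dy=1$, and
$|\bar\nabla^kP|\le C(|y|+z)^{-2-k}$ by homogeneity.

First, $f(x)-f(x-y)\ge0$, so by monotone convergence
$$
\Lambda f(x)=\lim_{z\to0}\frac{f(x)-F(x,z)}z
=\frac1{2\pi}\int_{\bR^2}\frac{f(x)-f(x-y)}{|y|^3}\,dy.
$$
Therefore
\begin{equation}\label{near}
|\bar\nabla F(x,z)|\le
\int_{\bR^2}|\bar\nabla P(y,z)|\,(f(x)-f(x-y))\,dy\le C\Lambda f(x).
\end{equation}
Second, with $x_s=x+sr\nu$, an integration by parts gives
$$
\bar\nabla F(x,z)=\int_0^1\!\int_{\bR^2}
\partial_\nu\bar\nabla P(y,z)\,(g(x_s-y)-g(x_s))\,dy\,ds.
$$
Since $\omega(|y|)\le\omega(|y|+z)\le(|y|+z)\omega(z)/z$, we get
\begin{equation}\label{far}
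|\bar\nabla F(x,z)|\le\frac{C\omega(z)}z
\int_{\bR^2}\frac{dy}{(|y|+z)^3}\le\frac{C\omega(z)}{z^2}.
\end{equation}
In \eqref{vertical}, use \eqref{near} for $z<\rho$ and \eqref{far} for
$z>\rho$.
\end{proof}

\begin{lemma}\label{lipschitz}
There is an absolute constant $C$ such that, for $0<t_1\le t<T^*$,
$$
\|\nabla\theta(t)\|_{L^\infty}\le
\|\nabla\theta(t_1)\|_{L^\infty}\exp\big(C\|\theta(t_1)\|_{L^\infty}\big).
$$
\end{lemma}

\begin{proof}
By Remark \ref{smooth}, $\theta$ is smooth for $t\ge t_1$. Let
$B=\|\theta(t_1)\|_{L^\infty}$ and $G=\|\nabla\theta(t_1)\|_{L^\infty}$.
We may assume $B,G>0$, since otherwise $\theta=0$ for $t\ge t_1$. Set
$$
\epsilon=\frac1{25C_*^3},\qquad b=\frac{2B}\epsilon,\qquad
\ell=\frac\epsilon{Ge^b},\qquad
\omega(r)=\epsilon\log\Big(1+\frac r\ell\Big).
$$
Let $\mu(r)=\omega(r)/r$ and $\mu(0)=\omega'(0)=Ge^b$. The function $\mu$
is continuous and decreasing, and $\mu\ge\omega'$. It suffices to prove
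that
\begin{equation}\label{barrier}
D_{\nu,r}\theta(t,x)<\mu(r)
\end{equation}
for all $t\in[t_1,T^*)$, $x\in\bT^2$, $|\nu|=1$ and $r\ge0$.

With $r_0=2B/G$ we have $\omega(r_0)=\epsilon\log(1+be^b)>\epsilon b=2B$.
Hence $\mu(r)>G$ for $r\le r_0$, and $\mu(r)>2B/r$ for $r\ge r_0$. So
\eqref{barrier} holds at $t=t_1$.

Suppose that \eqref{barrier} fails later. On a compact time interval, the
points $(t,x,\nu,r)$ where it fails form a compact set, since $\theta$ is
bounded and $\omega(r)\to\infty$ as $r\to\infty$. Take such a point with
the least $t$, and let $f=D_{\nu,r}\theta$. At this time the non-strict
form of \eqref{barrier} holds everywhere. Thus $\theta(t)$ has modulus of
continuity $\omega$, the function $f(t,\cdot)$ is maximal at $x$, and at
$(t,x)$
$$
f=\mu(r),\qquad\nabla f=0,\qquad f_t\ge0.
$$
Moreover $|\nabla\theta(t,x+r\nu)|\le\omega'(r)$. For $r=0$ this follows
from the modulus of continuity. For $r>0$ it holds because
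$\theta(t,y)-\omega(|y-x|)$ is maximal at $y=x+r\nu$. Applying
$D_{\nu,r}$ to \eqref{qg} gives, in both cases,
$$
f_t+u\cdot\nabla f+\cR^\perp f\cdot\nabla\theta(t,\cdot+r\nu)+\Lambda f=0.
$$
Therefore $\Lambda f\le\omega'(r)|\cR f|$ at $(t,x)$.

Put $d=\ell+r$, so that $\omega'(r)=\epsilon/d$. We apply Lemma
\ref{poisson} with $\rho=1/(C_*\omega'(r))=25C_*^2d$. Since
$C_*\rho\Lambda f\le|\cR f|$ at $(t,x)$, we obtain
\begin{equation}\label{contact}
\mu(r)\le C_*\int_\rho^\infty\frac{\omega(z)}{z^2}\,dz.
\end{equation}
Both $\omega(r)=r\mu(r)$ and $\epsilon=d\,\omega'(r)$ are at most
$d\,\mu(r)$. As $\log(1+s)\le\sqrt s$, for $z\ge d$ we have
$$
\omega(z)\le\omega(r+z)=\omega(r)+\epsilon\log(1+z/d)\le2\mu(r)\sqrt{zd}.
$$
So the right-hand side of \eqref{contact} is at most
$4C_*\mu(r)\sqrt{d/\rho}=\frac45\mu(r)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Fix $t_1\in(0,T^*)$. By Lemma \ref{lipschitz}, $|\nabla\theta|\le L$ on
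$[t_1,T^*)$ for some constant $L$. Testing \eqref{qg} with
$-\Delta\theta$ on this interval gives
\begin{align*}
\frac12\frac d{dt}\|\theta\|_{\dot H^1}^2+\|\theta\|_{\dot H^{3/2}}^2
&=-\sum_{i,j}\int_{\bT^2}
 \partial_iu_j\,\partial_j\theta\,\partial_i\theta\,dx\\
&\le L\|\theta\|_{\dot H^1}^2
\le\frac12\|\theta\|_{\dot H^{3/2}}^2
 +\frac{L^2}2\|\theta\|_{\dot H^{1/2}}^2.
\end{align*}
The last term is integrable on $(0,T^*)$ by \eqref{L2}, so $A$ is
bounded. By Lemma \ref{cont}, the solution is global and satisfies
\eqref{gclass} and \eqref{gsup}. Uniqueness and smoothness follow from
Proposition \ref{local} and Remark \ref{smooth}.

For analyticity and decay we argue as in \cite{CCW}. By \eqref{gsup},
$$
\sum_\xi|\hat\theta(t,\xi)|\le C\|\theta(t)\|_{\dot H^2}\le C/t.
$$
Choose $t_2>0$ at which this sum is less than $1/2$. For $R>0$ and
$t\ge t_2$, let
$$
a(t,\xi)=e^{(t-t_2)\min(|\xi|,R)/2}|\hat\theta(t,\xi)|,\qquad
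Y(t)=\sum_\xi a(t,\xi).
$$
Since $\min(|\xi|,R)$ is subadditive and $|\hat u|=|\hat\theta|$, the
equation gives, for a.e. $t$,
$$
\partial_ta(t,\xi)\le-\tfrac12|\xi|a(t,\xi)
+\sum_\eta a(t,\xi-\eta)\,|\eta|\,a(t,\eta).
$$
As $\theta$ is smooth, we may sum in $\xi$ to get
$Y'\le(Y-\frac12)\sum_\xi|\xi|a$. Hence $Y$ stays below $1/2$. Let
$R\to\infty$ and $T_0=4t_2$. For $t\ge T_0$ and $\xi\ne0$ we conclude,
using $|\xi|\ge1$, that
$$
|\hat\theta(t,\xi)|\le e^{-3t|\xi|/8}\le e^{-t/3}e^{-t_2|\xi|/6}.
$$
Thus, for $t\ge T_0$, $\theta(t)$ is analytic and
$\|\theta(t)\|_{H^{1+\beta}}\le Ce^{-t/3}$, with $C$ independent of $t$.
Together with \eqref{gsup} for $t\le T_0$, this proves \eqref{decay}.
\end{proof}

\section{A commutator estimate}\label{comm}

\begin{proof}[Proof of Lemma \ref{key}]
By \eqref{doubling}, $m$ is nondecreasing and $r^{-N}m(r)$ is
nonincreasing. In particular $m(3r)\le3^Nm(r)$. We claim that
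\begin{equation}\label{symbol}
|\eta|\,\big|m(|\xi+\eta|)-m(|\eta|)\big|\le
C\big(|\xi|\,m(|\eta|)+|\eta|\,m(|\xi|)\big),
\end{equation}
with $C=C(N)$. If $|\eta|\le2|\xi|$, then both values of $m$ on the left
lie between $0$ and $m(3|\xi|)\le3^Nm(|\xi|)$. If $|\eta|>2|\xi|$, then
$|\xi+\eta|$ and $|\eta|$ differ by at most $|\xi|$ and lie in
$[|\eta|/2,3|\eta|/2]$, where
$$
m'(r)\le Nm(r)/r\le2N3^Nm(|\eta|)/|\eta|.
$$
This proves \eqref{symbol}.

Since $v\in H^1$ and $u$ is bounded and divergence free,
$\langle u\cdot\nabla v,v\rangle=0$. So the quantity to be estimated is
$$
I=|\langle m(\Lambda)(u\cdot\nabla\theta)-u\cdot\nabla v,v\rangle|.
$$
By Plancherel's theorem and $|\hat u|=|\hat\theta|$,
\begin{align*}
I&\le C\iint|\eta|\,\big|m(|\xi+\eta|)-m(|\eta|)\big|\,
 |\hat\theta(\xi)|\,|\hat\theta(\eta)|\,|\hat v(\xi+\eta)|\,d\xi\,d\eta\\
&\le C\iint|\xi|\,|\hat\theta(\xi)|\,|\hat v(\eta)|\,
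 |\hat v(\xi+\eta)|\,d\xi\,d\eta.
\end{align*}
Here we used \eqref{symbol}, whose two terms contribute equally by the
symmetry $\xi\leftrightarrow\eta$. Define $f$ and $g$ by
$\hat f=|\xi||\hat\theta|$ and $\hat g=|\hat v|$. The last integral is a
constant multiple of $\int f|g|^2\,dx$. H\"older's inequality and
\eqref{sobolev} give
\begin{align*}
I&\le C\|f\|_{L^{4/\gamma}}\|g\|_{L^2}\|g\|_{L^{4/(2-\gamma)}}
\le C\|f\|_{\dot H^{1-\gamma/2}}\|g\|_{L^2}\|g\|_{\dot H^{\gamma/2}}\\
&=C\|\theta\|_{\dot H^{2-\gamma/2}}\|v\|_{L^2}\|v\|_{\dot H^{\gamma/2}}.
\qedhere
\end{align*}
\end{proof}

\appendix
\section{Local well-posedness}

Proposition \ref{local} is known, and it is not used in the proof of
Theorem \ref{thm1}. We show here that it also follows from Lemma
\ref{key}. The method is Friedrichs' approximation, with the usual
splitting of the data into low frequencies and a small remainder built
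into the weight.

{\em Uniqueness.} If $\theta$ and $\tilde\theta$ are solutions with the
same data, then $\phi=\theta-\tilde\theta$ satisfies
\begin{align*}
\frac12\frac d{dt}\|\phi\|_{L^2}^2+\|\phi\|_{\dot H^{\gamma/2}}^2
&=-\langle\cR^\perp\phi\cdot\nabla\theta,\phi\rangle\\
&\le C\|\phi\|_{L^2}\|\theta\|_{\dot H^{2-\gamma/2}}
 \|\phi\|_{\dot H^{\gamma/2}},
\end{align*}
by the H\"older and Sobolev inequalities used in Section \ref{comm}.
Young's and Gronwall's inequalities give $\phi=0$.

{\em Existence.} Let $J_k$ be the Fourier projection onto $|\xi|\le k$.
The ordinary differential equation in $J_kL^2$
$$
\theta^k_t+J_k(\cR^\perp\theta^k\cdot\nabla\theta^k)
+\Lambda^\gamma\theta^k=0,\qquad\theta^k(0)=J_k\theta_0,
$$
has a global solution, since $\|\theta^k\|_{L^2}$ does not increase. For
$K>0$ let
$$
m(r)=r^\sigma\min(1,r/K)^{\gamma/2},
$$
and put $E=\|m(\Lambda)\theta^k\|_{L^2}$ and
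$D=\|m(\Lambda)\theta^k\|_{\dot H^{\gamma/2}}$. Splitting the frequencies
at $K$ gives
\begin{equation}\label{split}
\|\theta^k\|_{\dot H^{2-\gamma/2}}\le D+K^{\gamma/2}E,\qquad
\|\theta^k\|_{\dot H^\sigma}\le E+K^\sigma\|\theta_0\|_{L^2}.
\end{equation}
Lemma \ref{key}, applied to $m(\min(r,k))$ with $N=2$, yields
$$
(E^2)'+2D^2\le2C_0(D+K^{\gamma/2}E)ED,
$$
where $C_0$ depends only on $\gamma$. As long as $E\le\delta:=1/(4C_0)$,
this implies $(E^2)'+D^2\le K^\gamma E^2$. By dominated convergence we
can fix $K$ so that $\|m(\Lambda)\theta_0\|_{L^2}\le\delta/2$. By
continuity, for $t\le T:=K^{-\gamma}$ and all $k$,
$$
E(t)^2+\int_0^tD^2\,ds\le e\delta^2/4<\delta^2.
$$
By \eqref{split}, $\theta^k$ is bounded in
$L^\infty(0,T;H^\sigma)\cap L^2(0,T;H^{2-\gamma/2})$. As in Section
\ref{prelim}, $\theta^k$ and $\cR^\perp\theta^k$ are then bounded in
$H^1((0,T)\times\Omega)$. Along a subsequence they converge weakly in this
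space, and strongly in $L^2_{\rm loc}$ by Rellich's theorem. The limit
$\theta$ of $\theta^k$ obeys the same bounds and satisfies \eqref{qg}. It
is continuous in $L^2$, hence weakly continuous in $H^\sigma$.

Finally, Lemma \ref{key} with $m(r)=\min(r,R)^\sigma$ gives
$$
\Big|\frac d{dt}\|m(\Lambda)\theta\|_{L^2}^2\Big|\le
C(1+\|\theta\|_{\dot H^\sigma})\|\theta\|_{\dot H^{2-\gamma/2}}^2.
$$
The right-hand side is integrable and independent of $R$. Integrating and
letting $R\to\infty$, we see that $\|\theta(t)\|_{\dot H^\sigma}$ is
continuous. With weak continuity, this gives $\theta\in C([0,T];H^\sigma)$.
\qed

\end{document}
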